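\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\depth}{\mathrm{depth}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\lo}{\mathrm{lo}}

\begin{document}
\title{Sliced Trays and Anchored Trays: Deterministic Text Indexing without Predecessor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The suffix tray indexes a text of length $n$ over an alphabet of size $\sigma$
in linear space. It is built in deterministic linear time, and finds a pattern of
length $m$ in $O(m+\log\sigma)$ time. On a RAM with $w$-bit words, later work
reduced the query time to $O(m+\log\log_w\sigma)$. The additive term pays for one
predecessor search, and faster predecessor search cannot remove it.

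We replace this search by a hash table whose hash function is chosen
deterministically, $w$ keys at a time. The result, a {\em sliced tray}, keeps the
linear space and the deterministic linear construction, and has query time
$O\big(m+\log(2+\log\sigma\sqrt{(\log w)/w})\big)$. This is the optimal $O(m)$
for every polynomial alphabet once $w\ge\log^2n\log\log n$. For such words and
$\sigma=n$, the best previous bound was $O(m+\log\log n)$ whenever $w$ is
polylogarithmic.

We also consider patterns that are packed into words. For every $w\ge\log n$ and
$\log\sigma\le w^{1/2-\varepsilon}$, an {\em anchored tray} attains the optimal
query time $O(1+m\log\sigma/w)$, with the same space and construction time. We do
not obtain $O(m)$ for $w=\Theta(\log n)$ and $\sigma=n$. That case is equivalent
to building constant-time dictionaries in deterministic linear time.
\end{abstract}

\section{Introduction}\label{sec:intro}

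A {\em text index} is built once for a text $S$ of length $n$, and is then asked
where a pattern $P$ of length $m$ occurs in $S$. A suffix tree with a perfect hash
table at each node has linear size and answers in $O(m)$ time, but its linear-time
construction is randomized. With the deterministic dictionaries of
Ru\v{z}i\'c~\cite{Ruz08}, the construction takes $O(n\log\log n)$ time.

Cole, Kopelowitz and Lewenstein~\cite{CKL15} asked how fast queries can be when
the construction must be both deterministic and linear. Their {\em suffix tray}
answers in $O(m+\log\sigma)$ time, where $\sigma$ is the alphabet size. Fischer
and Gawrychowski~\cite{FG15} improved this to $O(m+\log\log\sigma)$. Munro,
Navarro and Nekrich~\cite{MNN20} obtained $O(m+\log\log_w\sigma)$ on a RAM with
$w\ge\log n$ bits per word, in compressed space. To our knowledge this is the best
bound known.

These indexes share a plan. Few nodes of the suffix tree have two large subtrees,
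so the top of the tree can afford expensive tables. Small subtrees are easy to
search. What remains is the single step from the top of the tree into a small
subtree, which is made by a predecessor (or rank) query. By the lower bound of
P\u{a}tra\c{s}cu and Thorup~\cite{PT06}, predecessor search among $n$ keys from a
universe of size $n^2$ takes $\Omega(\log\log n)$ time in linear space, for every
polylogarithmic $w$. A better bound therefore needs another way to make this step.

We make it by hashing. We show that sorted keys of up to $\sqrt{w/\log w}$ bits
can be placed in a constant-time dictionary in deterministic linear time. From
this we get the {\em Sliced Tray}, an index of size $O(n)$, built in deterministic
$O(n)$ time, with query time
\[
O(m+\lambda),\qquad \lambda=\log\Big(2+\frac{\log\sigma}{\sqrt{w/\log w}}\Big).
\]
This is never worse than the earlier bounds. Those become $O(m)$ for all
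polynomial alphabets only at $w=n^{\Omega(1)}$, and ours does so at
$w=\log^2n\log\log n$. A table for short patterns also gives $O(m)$ for every $w$
when $\sigma\le n^{O(1/\log\log n)}$.

The second part of the paper concerns {\em packed} patterns, stored with
$\alpha=\Theta(w/\log\sigma)$ letters per word. Reading such a pattern takes only
$O(1+m/\alpha)$ time. The following bounds are known for $w=\Theta(\log n)$.
Navarro and Nekrich~\cite{NN17} reach the optimal query time, but with a
superlinear construction. With a randomized linear construction their index takes
$O(m/\alpha+\alpha^{\varepsilon})$ time (see~\cite{MNN20}). Bille, G{\o}rtz and
Skjoldjensen~\cite{BGS17} gave a deterministic linear construction with query time
$O(m/\alpha+\log m+\log\log\sigma)$. The indexes of~\cite{MNN20b,KK23} are built in
sublinear time on small alphabets, and also have nonconstant additive terms.
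Munro, Navarro and Nekrich~\cite{MNN20} asked whether query time $O(m)$, or even
$O(m/\log_\sigma n)$, is compatible with a deterministic linear construction.

Our {\em Anchored Tray} has size $O(n)$, is built in deterministic $O(n)$ time,
and answers in $O(1+m/\alpha)$ time whenever $\log\sigma\le w^{1/2-\varepsilon}$.
For $w=\Theta(\log n)$ this answers the question for all
$\sigma\le2^{\log^{1/2-\varepsilon}n}$. For $w\ge\log^{2+\varepsilon}n$ it gives
optimal packed queries on every polynomial alphabet. It also follows that
$O(m/\alpha+\log\log\sigma)$ time is possible for all $\sigma$ and $w$.

Several ingredients come from earlier work. The separation of large and small
subtrees is that of~\cite{CKL15,FG15}. Fixing a hash function one bit at a time,
so as to halve the collisions, is the method of Hagerup, Miltersen and
Pagh~\cite{HMP01}. Ru\v{z}i\'c~\cite{Ruz08,Ruz09} sped up that method, and used
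word-level parallelism for deterministic universe reduction. Stable partitioning
of packed lists is used to build wavelet trees~\cite{BGKS15,MNV16}. For packed
patterns we use the weak prefix search of Belazzougui, Boldi, Pagh and
Vigna~\cite{BBPV10} and the synchronizing sets of Kempa and Kociumaka~\cite{KK19}.
Splitting a pattern at a sampled position is also the approach
of~\cite{MNN20b,KK23}. The new ingredients are a choice of hash function that can
spend less than one operation per key (Lemmas~\ref{lem:split}
and~\ref{lem:hash}), and a count showing that $O(n)$ short strings can replace the
range searching structure of those indexes (Lemma~\ref{lem:contexts}).

The statement one would most like is $O(m)$ query time for every alphabet and
every word length, and we fall short of it. For $w=\Theta(\log n)$ and
$\sigma=n^{\Omega(1)}$ our bound is $O(m+\log\log n)$, as before.
Section~\ref{sec:remaining} identifies what is missing.

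\section{Suffix Trees, Dictionaries and Word Operations}\label{sec:prelim}

We use a word RAM with multiplication and $w\ge\log n$. Logarithms are binary,
space is counted in words, and all algorithms are deterministic. As is usual for
fusion trees, $O(1)$ constants that depend only on $w$ are given. We also use
masks and multipliers that do not depend on the text and can all be computed in
$w^{O(1)}$ time. Fix a constant $\eta>0$ so small that this is $O(n)$ when
$w\le n^\eta$. The case $w>n^\eta$ is easy and is treated separately.

The text is $S[0..n)$. Its letters are integers below $\sigma=n^{O(1)}$, and each
takes $b=\lceil\log\sigma\rceil\le w$ bits. The last letter is $\$=0$, which
appears nowhere else in $S$ and in no pattern. The suffix tree, the suffix array
and the LCP array are built in $O(n)$ time~\cite{Far97,KSB06}.

In a compact trie, the {\em label} of a node $v$ is the string spelled from the
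root to $v$, and $\depth(v)$ is its length. The {\em locus} of a string $Y$ is the
highest node whose label begins with $Y$. An {\em indexing query} returns the
locus of $P$ in the suffix tree, or reports that $P$ does not occur. The locus
stores its interval of the suffix array. This gives the number of occurrences at
once, and each occurrence in constant time.

We rely on four known structures, each of linear size.
\begin{itemize}
\item {\bf Slow dictionaries}~\cite[Theorem 3]{Ruz08}. A dictionary with constant
lookup time on $K$ keys of $O(w)$ bits can be built in $O(K(\log\log K)^2)$ time.
This is $O(K\log^2w)$.
\item {\bf Fusion trees}~\cite{FW93,PT14}. If $K=w^{O(1)}$, then $K$ keys of $w$
bits can be preprocessed in $O(K)$ time for constant-time successor queries. The
highest and the lowest set bit of a word can also be found in constant time.
\item {\bf Successor structures}~\cite[Proposition 7]{FG15}. Any $K$ sorted keys of
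$w$ bits can be preprocessed in $O(K)$ time for successor queries in $O(\log w)$
time.
\item {\bf Weighted ancestors}~\cite{BKPR21}. The suffix tree can be preprocessed
in $O(n)$ time so that the locus of $S[i..i+m)$ is found from $i$ and $m$ in
constant time.
\end{itemize}

In the rest of this section and in Section~\ref{sec:dict} we assume that $w$ is a
power of two, which costs at most half of each word.

\begin{definition}
A list of $K$ strings of $g$ bits is {\em packed} if the strings are stored one
after another. It is {\em sliced} if it is stored as $g$ bit vectors of length
$K$, called {\em slices}, where slice $e$ holds bit $e$ of every string. Each slice
occupies $\lceil K/w\rceil$ words.
\end{definition}

The following operations are standard.

\begin{lemma}\label{lem:ops}
Let $g$ be a power of two with $\log w\le g\le w$.
\begin{enumerate}
\item[(a)] The set bits of a word can be counted in $O(\log w)$ time.
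\item[(b)] Given a sliced list and a bit vector marking some of its $K$ entries,
the sliced list of the marked entries, in their original order, can be computed in
$O(\lceil K/w\rceil g\log w)$ time.
\item[(c)] A list can be converted between packed and sliced form in the same time.
\item[(d)] If $ps=O(w)$, then $p$ prescribed bits of an $s$-bit string can be moved
to prescribed distinct positions of an otherwise zero $s$-bit string in $O(1)$ time.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), add neighboring fields of doubling width. For (b), apply to each word the
compress operation of~\cite[Section 7-4]{War12}, and concatenate the results. This
operation takes $O(\log w)$ time per word, after $O(\log^2w)$ time spent on the
mask, and one mask serves all $g$ slices.

For (c), consider $w$ entries, which fill $g$ words. The conversion permutes the
$\log(gw)$ bits of the address of each stored bit. This permutation is a product
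of $O(\log w)$ exchanges of two address bits. Each exchange costs $O(1)$ shifts
and masks per word.

For (d), use $p$ blocks of $3s$ bits. One multiplication puts a copy of the string
in every block, shifted so that in block $t$ the $t$-th prescribed bit lies at its
target position in the middle third. Mask out all other bits, and multiply by
$\sum_{t<p}2^{3st}$. The targets are distinct, so there are no carries, and block
$p-1$ holds the result.
\end{proof}

\section{Sliced Dictionaries}\label{sec:dict}

We now build the dictionary on which both indexes rest. For $g$-bit strings $r$ and
$x$, write $\langle r,x\rangle=\sum_er_ex_e\bmod2$, where bit $1$ is the most
significant. The hash function has the form
\[
h(x)=\big(\langle r^{(1)},x\rangle,\dots,\langle r^{(k)},x\rangle\big).
\]
Its rows $r^{(i)}$ are chosen one after another, and each should split the current
buckets almost evenly.

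In this section $g$ is a power of two with $g\ge\log w$ and $g^2\log w=O(w)$. The
time bounds exclude the one-time precomputation of Section~\ref{sec:prelim}.

\subsection{Splitting the Buckets}

A {\em bucket} is a sorted list of distinct $g$-bit keys. It is stored in sliced
form, in words of its own. The next lemma finds one row. It saves time by ignoring
all pairs of keys that are stored in the same word.

\begin{lemma}\label{lem:split}
Suppose that at most $K/w$ buckets hold $K$ keys in total. In $O((K/w)g\log w)$
time one can find $r\in\{0,1\}^g$ such that
\[
\sum_{B}\Big(\sum_{x\in B}(-1)^{\langle r,x\rangle}\Big)^2\le wK,
\]
together with the bit vector $(\langle r,x\rangle)_{x\in B}$ of every bucket $B$.
\end{lemma}

\begin{proof}
For $0\le d\le g$, a {\em $d$-group} is a maximal set of keys of one bucket that
agree on their first $d$ bits. It occupies consecutive positions. Call it
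{\em long} if these positions lie in more than one word of a slice, and
{\em short} otherwise.

We choose $r_g,r_{g-1},\dots,r_1$ in this order. Once $r_{d+1},\dots,r_g$ are
fixed, define for every $d$-group $U$
\[
\val_d(U)=\sum_{x\in U}(-1)^{\sum_{e>d}r_ex_e},
\qquad\mbox{and let}\qquad \Phi_d=\sum_U\val_d(U)^2 .
\]
The $g$-groups are singletons, so $\Phi_g=K$. The quantity to be bounded is
$\Phi_0$.

Bit $d$ divides a $(d-1)$-group $U$ into parts $U_0$ and $U_1$. Each is a
$d$-group or is empty, with value $0$. We have
$\val_{d-1}(U)=\val_d(U_0)+(-1)^{r_d}\val_d(U_1)$, and hence
\[
\Phi_{d-1}=\Phi_d+2(-1)^{r_d}\sum_U\val_d(U_0)\val_d(U_1).
\]
Let $Z_d$ be the part of this sum that comes from long groups $U$. Choose $r_d$ so
that $(-1)^{r_d}Z_d\le0$. Then
\[
\Phi_{d-1}\le\Phi_d+\sum_{U\ \mathrm{short}}2|U_0||U_1| .
\]
The last sum counts ordered pairs of keys that share a word and first differ in
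bit $d$. No pair is counted for two values of $d$, and at most $K(w-1)$ ordered
pairs share a word. Therefore $\Phi_0\le K+K(w-1)=wK$.

We turn to the running time. For each $e$, the $e$-th slices of all buckets occupy
at most $2K/w$ words together. First compute, for every $d$, the bit vector $E_d$
that marks the first key of each $d$-group. The vector $E_0$ marks the first key of
each bucket. To get $E_d$, take the XOR of slice $d$ with its own shift by one
position, and OR this into $E_{d-1}$. While choosing $r$, also maintain the XOR of
the slices $e>d$ with $r_e=1$. This vector gives the sign of each key in $\val_d$,
and at the end it is the required output.

To compute $Z_d$, scan the words from left to right. At most two long
$(d-1)$-groups meet any word, namely those containing its first and its last
position. Their extents are read from $E_{d-1}$. For each of them, four bit counts
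give the contribution of this word to $\val_d(U_0)$ and $\val_d(U_1)$, one count
for each combination of bit $d$ and sign. When a long group ends, the product of
its two totals is added to $Z_d$. This takes $O(\log w)$ time per word for each
$d$.
\end{proof}

\subsection{Dictionary Construction}

\begin{lemma}\label{lem:hash}
Let $K$ distinct sorted keys, each with a value, be given in sliced form. Assume
that keys and values are $g$-bit strings that begin with $0$. A dictionary with
constant lookup time and size $O((K+w^2)/\sqrt w)$ can be built in time
\[
O\Big((K+w^2)\Big(\frac{g^2\log w}{w}+\frac1{\sqrt w}\Big)\Big).
\]
\end{lemma}

\begin{proof}
If $K\le w^2$, keep all keys in one bucket, and store it as described below.
Otherwise let $k=\lfloor\log(K/w)\rfloor$. Since $K\le2^g$, we have $k\le g$.

Start with one bucket and perform $k$ rounds. Round $i$ obtains $r^{(i)}$ from
Lemma~\ref{lem:split}. It then divides every bucket in two according to
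$\langle r^{(i)},x\rangle$, using Lemma~\ref{lem:ops}(b) on the keys and on the
values. The buckets remain sorted, and there are never more than $2^k\le K/w$ of
them, counting empty ones. All rounds together take $O((K/w)g^2\log w)$ time.

Let $C_i$ be the sum of the squared bucket sizes after round $i$. A bucket divided
into parts of sizes $s_0$ and $s_1$ contributes
$s_0^2+s_1^2=\frac12\big((s_0+s_1)^2+(s_0-s_1)^2\big)$. So Lemma~\ref{lem:split}
gives $C_i\le(C_{i-1}+wK)/2$, and
\[
C_k\le K^2/2^k+wK\le3wK .
\]

{\em Storing the buckets.} Convert every bucket to packed form, and keep an array
of pointers to the buckets, indexed by $h(x)$. The buckets with more than $w^3$
keys hold at most $C_k/w^3\le3K/w^2$ keys in total. These keys go into a slow
dictionary, at a cost of $O(K\log^2w/w^2)$.

Every other bucket $B$ becomes a static B-tree of degree
$\varphi=\lceil\sqrt w\rceil$ and height at most $6$. Its bottom level is the packed
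list itself, and each higher level consists of every $\varphi$-th key of the level
below. Building the higher levels takes $O(1+|B|/\sqrt w)$ time. A node has
$\varphi g=O(w)$ bits. To search it in constant time, replicate the query by a
multiplication and compare it with all $\varphi$ keys by one subtraction, using the
leading bits of the fields as test bits. Then locate the point where the test bits
change. The packed lists take $O(Kg/w+2^k)$ words, so the size is as claimed.

{\em Evaluating $h$.} Let $f=\lceil\log(g+1)\rceil$, so that $g^2f=O(w)$. By
Lemma~\ref{lem:ops}(d), we can form $\sum_ex_e2^{(e-1)f}$ in constant time.
Multiply this by
\[
R=\sum_{i=1}^{k}\sum_{e=1}^{g}r^{(i)}_e\,2^{(2g(i-1)+g-e)f}.
\]
The number $R$ has $O(w)$ bits, and is computed once in $O(kg)=O(w)$ time. View
the product as a sequence of $f$-bit fields. Each field receives at most $g<2^f$
unit terms, so there are no carries. Field $2g(i-1)+g-1$ holds
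$\sum_er^{(i)}_ex_e$, whose lowest bit is the $i$-th bit of $h(x)$.

A shift and a mask now leave $\sum_{i<k}y_i2^{iD}$, where $D=2gf\ge k$ and the
$y_i$ are the bits of $h(x)$. Multiply by $\sum_{j<k}2^{(k-1-j)(D-1)}$. The pair
$(i,j)$ puts $y_i$ at position $(k-1)(D-1)+(i-j)D+j$. These positions are all
distinct. The $k$ positions starting at $(k-1)(D-1)$ are those with $i=j$, and they
hold $h(x)$.
\end{proof}

\subsection{Answering Prefix Queries}

When $g$ is well below $\sqrt w$, Lemma~\ref{lem:hash} spends much less than one
operation per key. We can then afford a separate dictionary for every prefix
length.

\begin{lemma}\label{lem:prefix}
Consider a sorted set of $K$ strings, each made of $\ell$ letters of $b$ bits, where
$\ell(\ell b)^2\log w=O(w)$. In $O(K)$ time and space one can build a {\em prefix
dictionary}. Given a string $Y$ of at most $\ell$ letters, it returns in constant
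time the rank of a member that begins with $Y$, or reports that there is none.
\end{lemma}

\begin{proof}
If $K\le w^2$, use a fusion tree, and examine the successor of $Y$ padded with
zeros. Otherwise let $g$ be the least power of two above $\max(\ell b,\log w)$. Then
$\ell g^2\log w=O(w)$ and $\ell=O(w^{1/3})$. Pack and slice the strings and their
ranks in $O(K)$ time.

For each $j=1,\dots,\ell$, mark the first string with each $j$-letter prefix, just
as the vectors $E_d$ were computed. Keep the marked strings by
Lemma~\ref{lem:ops}(b), and clear the slices beyond letter $j$. Apply
Lemma~\ref{lem:hash} with the ranks as values. The total time is
$O(\ell K(g^2\log w/w+1/\sqrt w))=O(K)$. A query uses the dictionary for $j=|Y|$,
and any rank is a valid answer when $Y$ is empty.
\end{proof}

\subsection{Longer Keys}

A longer key is reduced to a short one by binary search on its prefixes, as in
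Willard's tries~\cite{Wil83}. The search stops as soon as it has isolated a piece
that Lemma~\ref{lem:prefix} can handle.

\begin{theorem}\label{thm:dict}
After a one-time precomputation of $w^{O(1)}$ time, any $K$ sorted keys of $b\le w$
bits can be stored in $O(K)$ time and space, so that a lookup takes
$O\big(\log(2+b\sqrt{(\log w)/w})\big)$ time.
\end{theorem}

\begin{proof}
For $K\le w^2$ use a fusion tree. Otherwise write each key as $t$ {\em digits} of
$\lfloor\sqrt{w/\log w}\rfloor$ bits, padding the last digit with zeros. Sample
every $w^2$-th key, starting with the first. The other keys fall into {\em gaps}
between the samples, and each gap gets a fusion tree.

Call a string of digits {\em sampled} if it is a prefix of a sampled key. There are
$O(tK/w^2)=O(K/w)$ such strings, and we store them all in a slow dictionary.

For a key $x$ that is not sampled, let $\pi(x)$ be its longest sampled prefix. It
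is found in constant time by comparing $x$ with the neighboring samples. Let
$\delta(x)$ be the next digit of $x$. No sample begins with $\pi(x)\delta(x)$, so
all keys that do begin with it lie in one gap. For every sampled string $\pi$, let
$D_\pi=\{\delta(x):\pi(x)=\pi\}$, and record this gap with each digit. One scan of
the keys produces all sets $D_\pi$ in sorted order. Their total size is at most
$K$. Store each by Lemma~\ref{lem:prefix}, with $\ell=1$ and a digit as the letter.

A lookup finds the longest sampled prefix $\pi$ of the query by binary search, with
$O(\log(t+1))$ accesses to the slow dictionary. If $\pi$ is the whole query, we are
done. Otherwise $D_\pi$ gives the only gap that can contain the query, and the
fusion tree of that gap gives the answer.
\end{proof}

\section{Sliced Trays}\label{sec:tray}

We can now describe the first index. Recall that
$\lambda=\log(2+\log\sigma\sqrt{(\log w)/w})$. If $w>n^\eta$, a fusion tree at each
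node of the suffix tree already gives $O(m)$ query time. So assume $w\le n^\eta$.

\subsection{Sliced Tray Construction}

\begin{definition}
A node of a compact trie is {\em heavy} if it has at least $w^2$ leaves below it,
and {\em light} otherwise.
\end{definition}

Each node of the suffix tree indexes its children by the first letters of their
edges, in the following way.
\begin{itemize}
\item \underline{Light node:} all children are stored in a fusion tree.
\item \underline{Heavy node:} a single heavy child is stored explicitly, and two or
more heavy children are stored in a slow dictionary. The light children are stored
by Theorem~\ref{thm:dict}.
\end{itemize}
As in~\cite{BGS17}, we also tabulate short patterns. Let
$q=\lfloor(\log n)/b\rfloor$. For every string of at most $q$ letters, a table holds
its locus or records that it does not occur.

\begin{lemma}\label{lem:traysize}
The sliced tray takes $O(n)$ space and is built in $O(n)$ time.
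\end{lemma}

\begin{proof}
The heavy nodes form a tree with at most $n/w^2$ leaves. Hence the slow
dictionaries hold $O(n/w^2)$ keys in total, and are built in $O(n)$ time. The
children of each node are already sorted, so every other dictionary takes time
linear in its size. The table has $\sum_{j\le q}2^{bj}\le2n$ entries. It is cleared
and then filled in order of length. The extensions of an occurring string by one
letter are read from its locus, in constant time each.
\end{proof}

\subsection{Navigating on Index Queries}

A pattern with $m\le q$ is looked up in the table. A longer pattern is matched
downward from the root. At a light node, the next child is found in constant time.
At a heavy node we first look for a heavy child, also in constant time. Only if
there is no such child do we use the dictionary of Theorem~\ref{thm:dict}, in
$O(\lambda)$ time. After that the search has either failed or reached a light node,
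all of whose descendants are light. So the cost $O(\lambda)$ is paid at most once,
and only when $m>q$, that is, when $m=\Omega(\log_\sigma n)$.

For $\Sigma\subset\{1,\dots,cn\}$, an array that maps each letter to its rank lets
us take $\sigma=|\Sigma|+1$, as in~\cite{CKL15}. This establishes the following.

\begin{theorem}\label{thm:tray}
Let $S$ be a text of length $n$ with letters below $\sigma=n^{O(1)}$. The sliced
tray of $S$ (1) has size $O(n)$, (2) is built in deterministic $O(n)$ time, and
(3) answers indexing queries in time
\[
O\Big(m+\log\Big(2+\frac{\log\sigma}{\sqrt{w/\log w}}\Big)\Big).
\]
If the alphabet is $\Sigma\subset\{1,\dots,cn\}$ for a constant $c$, then $\sigma$
may be replaced by $|\Sigma|$.
\end{theorem}

\begin{cor}
The query time is $O(m)$ if $w=\Omega(\log^2n\log\log n)$, and also if
$\sigma\le n^{O(1/\log\log n)}$.
\end{cor}

\begin{proof}
In the first case $w/\log w=\Omega(\log^2n)$, so $\lambda=O(1)$. In the second case
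$\lambda=O(\log\log n)=O(\log_\sigma n)$, which is $O(m)$ whenever $\lambda$ is
paid.
\end{proof}

\section{Anchored Trays -- The Packed Scenario}\label{sec:packed}

The pattern is now packed, so that any $\alpha=\lfloor w/b\rfloor$ consecutive
letters can be extracted in constant time. We store the text in the same way. A
claimed occurrence can then be checked in $O(1+m/\alpha)$ time, and weighted
ancestors turn a true occurrence into the locus. It therefore suffices to produce
$O(1)$ {\em candidate} positions, at least one of which is an occurrence if $P$
occurs at all.

Until Section~\ref{sec:blocks} we assume that $w\le n^\eta$ and
$b\le w^{1/2-\varepsilon}$, for a fixed $0<\varepsilon<1/2$. Set
\[
\tau=\lceil w^{\varepsilon/2}\rceil,\qquad \ell=3\tau-1 .
\]
Then $\ell(\ell b)^2\log w=O(w^{1-\varepsilon/2}\log w)=O(w)$, so
Lemma~\ref{lem:prefix} applies to strings of up to $\ell$ letters.

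There are three tasks. Section~\ref{sec:weak} searches among $O(n/\tau)$ chosen
suffixes. Section~\ref{sec:anchors} chooses the suffixes so that one of them starts
within the first $\tau$ letters of each occurrence of a long pattern.
Section~\ref{sec:contexts} matches the letters that precede this suffix.

\subsection{Searching among Few Suffixes}\label{sec:weak}

For a set $A$ of positions, let $T_A$ be the compact trie of the suffixes that
start in $A$, with its root at depth $0$. It is obtained from the suffix tree in
$O(n)$ time. We identify its leaves with the positions in $A$, and each node stores
one leaf below it. The next lemma is a form of the constant-time weak prefix search
of~\cite{BBPV10}. We include a proof because the construction time matters.

\begin{lemma}\label{lem:weak}
If $|A|=O(n/\tau)$, then $T_A$ can be preprocessed in $O(n)$ time and space for the
following query. Given a packed string $Y$, it returns a node or fails, in
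$O(1+|Y|/\alpha)$ time. If $Y$ has a locus in $T_A$, it returns this locus.
\end{lemma}

\begin{proof}
Let $\beta\ge2$ be a power of two with $\beta=\Theta(\sqrt\tau)$, and let $\alpha'$
be the largest power of two that is at most $\alpha$. Put
$s_i=\min(\beta^i,\alpha')$ for $0\le i\le c$, where $c=O(1/\varepsilon)$ is the
first index with $s_c=\alpha'$.

For a depth $d\ge1$ define a smaller depth $d^-$. If $\alpha'$ divides $d$, let
$d^-=d-\alpha'$. Otherwise let $d^-=s_i\lfloor d/s_i\rfloor$, where $i$ is the first
index such that $s_i$ does not divide $d$. In both cases $d-d^-\le\alpha$. The
sequence $d,d^-,(d^-)^-,\dots$ reaches $0$ within $c+d/\alpha'$ steps.

Consider a node $v$ with label $X$ and parent $u$. For every $d$ with
$d^-\le\depth(u)<d\le\depth(v)$, store $v$ in a slow dictionary under the key
\[
\big(\mbox{locus of }X[0..d^-),\ d,\ X[d^-..d)\big).
\]
The key has $O(w)$ bits. It determines $X[0..d)$, and hence $v$.

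Each $v$ has $O(\beta)$ keys. Indeed, at most one eligible $d$ is a multiple of
$\alpha'$. For each $i\ge1$, an eligible $d$ with index $i$ is a multiple of
$s_{i-1}$ between $\depth(u)$ and $\depth(u)+s_i$, which leaves at most $\beta$
choices.

In all cases $d^-=s_i\lfloor\depth(u)/s_i\rfloor$ for some $i$. The loci at these
$O(1)$ depths are passed down during a traversal of $T_A$: for $v$, each is either
$v$ itself or the corresponding locus of $u$. So each key is generated in constant
time. There are $O(n/\sqrt\tau)$ keys, and the dictionary is built in
$O(n\log^2w/\sqrt\tau)=O(n)$ time.

A query goes through the sequence of $d=|Y|$ in increasing order, starting at the
root. Suppose that $z$ is the locus of $Y[0..d^-)$. If $d\le\depth(z)$, then $z$ is
also the locus of $Y[0..d)$. Otherwise that locus is a proper descendant of $z$, so
its parent has depth at least $d^-$. It is therefore stored under the key
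$(z,d,Y[d^-..d))$.
\end{proof}

\subsection{Choosing the Anchors}\label{sec:anchors}

The {\em window} of a position $i\le n-\ell$ is $S[i..i+\ell)$. It is
{\em periodic} if its smallest period is at most $\tau/3$. Kempa and
Kociumaka~\cite[Section 8]{KK19} construct, in deterministic $O(n)$ time, a set
$Q\subseteq\{0,\dots,n-2\tau\}$ of size $O(n/\tau)$ with two properties.
\begin{itemize}
\item {\bf Consistency:} whether $i\in Q$ depends only on the string
$S[i..i+2\tau)$.
\item {\bf Density:} for $i\le n-\ell$, the set $Q\cap[i,i+\tau)$ is empty exactly
when the window of $i$ is periodic.
\end{itemize}

By a {\em run} we mean a substring of length at least $\ell$ whose smallest period
$p$ is at most $\tau/3$, and which cannot be extended in either direction with
period $p$. All runs are found in $O(n)$ time~\cite{BIINTT17}. By the periodicity
lemma~\cite{FW65}, two different runs share fewer than $2\tau/3$ letters, and each
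periodic window lies in exactly one run, which has the same smallest period.

Every position lies in at most two runs. Among three runs containing it, two would
extend at least $\tau$ letters in the same direction, and would share too many
letters.

\begin{definition}
Let $i\le n-\ell$. If the window of $i$ is not periodic, the {\em anchor} $a(i)$ is
the first element of $Q\cap[i,i+\tau)$. If the window lies in the run $S[x..y)$,
then $a(i)=i+((y-i)\bmod\tau)$. Let $A$ be the set of all anchors. For $a\in A$,
let $\lo(a)$ be the smallest $i$ with $a(i)=a$.
\end{definition}

In both cases $i\le a(i)<i+\tau$.

\begin{lemma}\label{lem:anchors}
We have $|A|=O(n/\tau)$, and every position lies in at most three of the intervals
$[\lo(a),a)$.
\end{lemma}

\begin{proof}
The anchors produced by one run lie inside it and are congruent modulo $\tau$. Runs
have length at least $\tau$, and total length at most $2n$. So they produce
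$O(n/\tau)$ anchors, and all other anchors belong to $Q$.

Let $z\in[\lo(a),a)$. If the window of $\lo(a)$ is not periodic, then $a$ is the
first element of $Q$ after $z$. Otherwise the run $S[x..y)$ of that window contains
$z$, and $a$ is the only position in $(z,z+\tau]$ congruent to $y$ modulo $\tau$. At
most two runs contain $z$, so there are at most three choices for $a$.
\end{proof}

We store the distinct windows in a prefix dictionary. We include the last $\ell-1$
positions of the text, padding their windows with $\$$. The suffix array supplies
the sorted order. Each distinct window keeps one {\em representative} position.
For a periodic window we store its smallest period, and we choose the
representative $i$ that maximizes $y-i$, where $y$ is the end of its run.

\begin{lemma}\label{lem:offset}
Given a pattern $P$ with $m\ge\ell$, one can compute in $O(1+m/\alpha)$ time a
position $i_0$ and an offset $0\le j<\tau$ with the following property. If $P$
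occurs at $i$, then either $P$ occurs at $i_0$ or $a(i)=i+j$.
\end{lemma}

\begin{proof}
Look up $P[0..\ell)$. If it is absent, then $P$ does not occur and any output will
do. Otherwise let $i_0$ be its representative.

If the window is not periodic, set $j=a(i_0)-i_0$. By consistency, a window
determines which of its first $\tau$ positions belong to $Q$. Hence $a(i)=i+j$.

If the window has smallest period $p\le\tau/3$, compare $P$ with its shift by $p$,
a word at a time. This gives the length $e$ of the longest prefix of $P$ with period
$p$. Set $j=e\bmod\tau$. If $e<m$, the run of $i$ ends at $i+e$, so $a(i)=i+j$. If
$e=m$, the run of $i$ continues for at least $m$ letters from $i$. By the choice of
representative the same holds for $i_0$, so $P$ occurs at $i_0$.
\end{proof}

\subsection{Storing the Left Contexts}\label{sec:contexts}

Suppose that we have found the locus $u$ of $P[j..m)$ in $T_A$. We still need an
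anchor below $u$ that is preceded by $P[0..j)$. It would be too expensive to record
at every node the letters preceding all of its anchors. We show that a linear
number of records is enough for patterns with few occurrences.

Call a string {\em frequent} if it occurs at least $\tau$ times in $S$. Let $F(i)$
be the largest position such that $S[i..F(i))$ is frequent. Then $F(i)-i$ is the
depth of the lowest suffix tree ancestor of leaf $i$ with at least $\tau$ leaves, so
$F$ is computed in $O(n)$ time. A suffix of a frequent string is frequent, so $F$ is
nondecreasing.

\begin{definition}
The {\em left context} of an anchor $a$ is the string
$S[a-1]S[a-2]\cdots S[a-\tau]$, where negative positions hold $\$$. An anchor $a$ is
{\em registered} at an ancestor $u$ of its leaf in $T_A$, possibly the leaf itself,
if
\[
a+\depth(u)>F(\lo(a)).
\]
\end{definition}

\begin{lemma}\label{lem:contexts}
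There are $O(n)$ registrations in total.
\end{lemma}

\begin{proof}
An anchor has at most $\tau$ ancestors with fewer than $\tau$ leaves. By
Lemma~\ref{lem:anchors}, these account for $O(n)$ registrations.

If an ancestor $u$ of $a$ has at least $\tau$ leaves, then its label is frequent, so
$a+\depth(u)\le F(a)$. Different ancestors have different depths. Hence $a$ is
registered at no more than $F(a)-F(\lo(a))$ such nodes. Since $F$ is nondecreasing
and at most $n$, Lemma~\ref{lem:anchors} gives
\[
\sum_{a\in A}\big(F(a)-F(\lo(a))\big)
=\sum_{a\in A}\ \sum_{\lo(a)\le z<a}\big(F(z+1)-F(z)\big)\le3n. \qedhere
\]
\end{proof}

Every node of $T_A$ gets a prefix dictionary on the distinct left contexts of the
anchors registered there. With each context it keeps one such anchor.

To build these dictionaries, write down the contexts in $O(\tau|A|)=O(n)$ time, and
sort them using the suffix array of the reversed text. Process the anchors in this
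order. Each anchor climbs from its leaf for as long as it is registered, appending
its context to the list of each node it visits. The lists come out sorted. By
Lemmas~\ref{lem:prefix} and~\ref{lem:contexts}, the total time and space are $O(n)$.

\subsection{Search Outline}

Let $A_0$ consist of every $\tau$-th entry of the suffix array. The
{\em anchored tray} comprises the dictionary of windows, the structures of
Lemma~\ref{lem:weak} for $A_0$ and for $A$, and the dictionaries of left contexts.
In the search below, a step whose lookup fails yields no candidate.

\bigskip\noindent\underline{\bf Search}
\begin{enumerate}
\item {\bf Short pattern.} If $m<\ell$, find a window that begins with $P$. Its
representative is the only candidate, and steps 2--4 are skipped.
\item {\bf Frequent pattern.} Search for $P$ in $T_{A_0}$. The leaf stored at the
returned node is a candidate.
\item {\bf Offset.} Compute $i_0$ and $j$ by Lemma~\ref{lem:offset}. The position
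$i_0$ is a candidate.
\item {\bf Rare pattern.} Search for $P[j..m)$ in $T_A$, obtaining a node $u$. Ask
the dictionary of $u$ for a left context that begins with the reverse of $P[0..j)$.
If it returns the anchor $a'$, then $a'-j$ is a candidate.
\end{enumerate}

\begin{lemma}\label{lem:search}
The search takes $O(1+m/\alpha)$ time. If $P$ occurs in $S$, then it occurs at one
of the candidates.
\end{lemma}

\begin{proof}
Since $(\tau b)^2=O(w)$, Lemma~\ref{lem:ops}(d) reverses the letters of
$P[0..\tau)$ in constant time. The reverse of $P[0..j)$ is a suffix of the result.
The time bound now follows from Lemmas~\ref{lem:prefix}, \ref{lem:weak}
and~\ref{lem:offset}.

Step 1 is correct because every position has a window. Let $m\ge\ell$, and suppose
that $P$ occurs at $i$. If $P$ is frequent, its interval of the suffix array
contains an element of $A_0$, and step 2 succeeds. If $P$ occurs at $i_0$, step 3
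succeeds.

In the remaining case, $a=i+j$ is the anchor of $i$. The suffix at $a$ begins with
$P[j..m)$, so $u$ is the locus of this string and is an ancestor of $a$. Since $P$
is not frequent and $\lo(a)\le i$,
\[
a+\depth(u)\ \ge\ i+m\ >\ F(i)\ \ge\ F(\lo(a)).
\]
Thus $a$ is registered at $u$, and the dictionary returns some anchor $a'$. This
anchor lies below $u$, so $P[j..m)$ occurs at $a'$. Its left context shows that it
is preceded by $P[0..j)$, since $P$ does not contain the padding letter. Hence $P$
occurs at $a'-j$.
\end{proof}

\subsection{Larger Alphabets and Very Long Words}\label{sec:blocks}

The cases excluded so far are covered by a simpler structure, along the lines
of~\cite{FG15,BGS17}.

\begin{lemma}\label{lem:blocks}
For every $\sigma=n^{O(1)}$, an index built in $O(n)$ time and space produces a
candidate in $O(m/\alpha+\log w)$ time, and in $O(1+m/\alpha)$ time if $w>n^\eta$.
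\end{lemma}

\begin{proof}
Cut every suffix into blocks of $\alpha$ letters, padding the last block with $\$$.
Build the compact trie of these strings of blocks from the suffix array and the LCP
array. At a node, take the next block of $P$, padded with zeros if it is incomplete.
Move to the child whose first block is its successor, and skip the rest of the
edge. Stop when $P$ is exhausted, and return a leaf below the current node. If $P$
occurs, every visited node has an occurrence below it, and at the last node all
leaves are occurrences.

If $w>n^\eta$, fusion trees make each step take constant time. Otherwise treat
light nodes and heavy children as in Section~\ref{sec:tray}, and give each heavy
node a successor structure on all of its children. This structure is needed only
for an incomplete block, or when no heavy child matches. If $P$ occurs, that
happens at most once, and we abandon the search if it would happen twice.
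\end{proof}

If $b>w^{1/4}$, then $\log w=O(\log\log\sigma)$. If $b\le w^{1/4}$, the anchored tray
applies with $\varepsilon=1/4$. Together with Lemmas~\ref{lem:search}
and~\ref{lem:blocks}, this gives our result for packed patterns.

\begin{theorem}\label{thm:packed}
Fix $\varepsilon>0$, and let $S$ be a text of length $n$ with letters below
$\sigma=n^{O(1)}$. There is an index of $S$ that (1) has size $O(n)$, (2) is built
in deterministic $O(n)$ time, and (3) answers indexing queries on packed patterns in
time
\[
O\Big(1+\frac{m\log\sigma}{w}\Big)\qquad\mbox{if }\log\sigma\le w^{1/2-\varepsilon}.
\]
Without this condition, the query time is $O(1+m\log\sigma/w+\log\log\sigma)$.
\end{theorem}

In particular, for $w\ge\log^{2+\varepsilon}n$ the query time is proportional to the
number of words in the pattern, for every polynomial alphabet.

\section{When Words Are Short and the Alphabet Is Large}\label{sec:remaining}

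For $w=\Theta(\log n)$ and $\sigma=n$, Theorems~\ref{thm:tray} and~\ref{thm:packed}
leave an additive $O(\log\log n)$. Removing it is exactly a problem about
dictionaries.

\begin{obs}
For $w=\Theta(\log n)$, the following are equivalent.
\begin{enumerate}
\item[(a)] For every constant $c$, a text of length $n$ over $\{1,\dots,cn\}$ can be
indexed in deterministic $O(n)$ time and space, with query time $O(m)$.
\item[(b)] Any $n$ keys below $n^2$ can be stored in deterministic $O(n)$ time and
space, with constant lookup time.
\end{enumerate}
\end{obs}

\begin{proof}
Assume (b). Store the edges of the suffix tree under the keys (parent, first
letter). Adding $O(n)$ dummy keys makes the universe at most quadratic in the number
of keys. This gives (a).

Assume (a). Write each key as $xn+y$ with $0\le x,y<n$, and encode it by the two
letters $x+1$ and $n+y+1$. Index the concatenation of these pairs. The two letters
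of a pair come from disjoint ranges, so the pair of a query key occurs exactly when
the key is present. Its position identifies the key.
\end{proof}

The best construction time we know of for (b) is Ru\v{z}i\'c's
$O(n\log\log n)$~\cite{Ruz08}. We can neither prove nor refute (b).

\section{Conclusions}

The predecessor search in the suffix tray and its successors can be replaced by
deterministic hashing, without giving up the linear construction time. This gives
optimal queries for all polynomial alphabets once $w\ge\log^2n\log\log n$, and
optimal packed queries whenever $\log\sigma\le w^{1/2-\varepsilon}$. Both
thresholds come from Lemma~\ref{lem:hash}, which moves all $g$ bits of each key in
each of up to $g$ rounds. It would be interesting to choose the hash function with
less movement of data.

We have not treated the suffix trist, the online structure of~\cite{CKL15}.
Real-time indexing over integer alphabets was recently achieved by Kucherov and
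Nekrich~\cite{KN26}. A deterministic online index with constant time per letter and
$O(m)$ queries would, however, yield a deterministic constant-time dynamic
dictionary, against which a lower bound is now known~\cite{Dyn26}.

\end{document}
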